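# Commuting Flows and the Dubrovin–Novikov Bracket in All Orders of the Multiphase Whitham Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider slow modulations of $m$-phase solutions of commuting evolution systems, one stationary combination of which is elliptic. Under a completeness condition on the family of solutions, we prove that the Whitham series exists in all orders and that its coefficients remain smooth at the resonances. Every local Poisson bracket preserved by the flows induces a local Poisson bracket for the full modulation system, again in all orders. Its leading term is the Dubrovin–Novikov bracket. Nothing is assumed about the annihilators of the bracket or about the solvability of equations containing the Hamiltonian operator, and compatible brackets remain compatible. The hypotheses are verified in arbitrary genus for the defocusing NLS and the Gelfand–Dickey hierarchies.

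## 1. Introduction

The Whitham method [1] starts from an evolution system $\varphi_t=F[\varphi]$, $\varphi=(\varphi^1,\dots,\varphi^n)$, and a family $\Lambda$ of its $m$-phase solutions
$$\varphi(x,t)=\Phi\big(kx+\omega(U)t+\theta_0,\,U\big).$$
Here $\Phi$ is smooth on $\mathbb T^m\times\mathcal U$, where $\mathcal U\subset\mathbb R^N$ is open. The wave numbers are among the parameters: $U=(k,u)$, with $k\in\mathbb R^m$ and $u\in\mathbb R^{N-m}$. One then lets $U$ depend on $X=\epsilon x$ and $T=\epsilon t$.

A local function $f[\varphi]$ is a smooth function of finitely many $x$-derivatives of $\varphi$, and $f'$ is its linearization. In $f[\Phi]$ the derivative $\partial_x$ is replaced by $D_0=k\cdot\partial_\theta$. The mean over $\mathbb T^m$ is denoted by $\langle\cdot\rangle$, and formal adjoints by a star.

Suppose that the system is Hamiltonian for a local bracket with Hamiltonian operator $B=\sum_l B_{(l)}[\varphi]\,\partial_x^l$. Let $I^\nu=\int P^\nu dx$, $\nu=1,\dots,N$, be first integrals in involution whose averages $U^\nu=\langle P^\nu[\Phi]\rangle$ are coordinates on $\mathcal U$. Then
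$$\{P^\nu(x),P^\mu(y)\}=\sum_{l\ge0}A_l^{\nu\mu}\,\delta^{(l)}(x-y),\qquad A_0^{\nu\mu}=\partial_xQ^{\nu\mu}.\tag{1.1}$$
B.A. Dubrovin and S.P. Novikov [2] proposed for the Whitham system the bracket
$$\{U^\nu(X),U^\mu(Y)\}_{\rm DN}=\langle A_1^{\nu\mu}\rangle\,\delta'(X-Y)+\langle Q^{\nu\mu}\rangle_X\,\delta(X-Y).\tag{1.2}$$

The Jacobi identity for (1.2) was studied by A.Ya. Maltsev [3, 4] by means of Dirac restriction. Theorem 3.1 of [4] proves it in the multiphase case, under conditions on the annihilators of $B$ and provided that a linear system $B[\Phi]\beta=-A$ on the torus is solvable for a dense set of parameters. This system involves small divisors. The later extensions [5] keep an assumption of the same kind.

These results concern the leading order in $\epsilon$. Dispersive corrections go back to [6]. The problem of deforming a Whitham system together with its Hamiltonian structures is attributed in [7] to Dubrovin. The deformation scheme of [7] assumes that the equations for all the corrections are solvable, and in [8] the deformed brackets were constructed for one-phase solutions of KdV. For $m\ge2$ resonances in general obstruct even the first correction, see [9] and the discussion in [4]. For Lax equations there are also constructions based on the spectral curve: Krichever's averaging method [10], and the formal deformations of finite-gap tau functions given by topological recursion [11].

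In this paper we show that commuting flows remove the small divisors in every order, both from the asymptotic series (Theorem 2.1) and from the bracket (Theorems 3.1 and 3.2). The conditions on $B$ used in [4] are replaced by an ellipticity condition on the flows, which is not assumed there. All series in $\epsilon$ are formal, and we make no claim about their convergence.

Let us fix the setting. We are given commuting local flows
$$\varphi_{t_a}=F_a[\varphi],\qquad a=0,\dots,r,\qquad F_0=\varphi_x,\qquad F_a'F_b=F_b'F_a,\tag{1.3}$$
which include the original system and shift the phases on $\Lambda$:
$$F_a[\Phi]=\omega_a(U)\cdot\Phi_\theta,\qquad\omega_0=k.\tag{1.4}$$
A first integral will always mean a local functional conserved by all these flows.

Fix integers $w_1,\dots,w_n$. A matrix differential operator has weighted order $\le p$ if its $(i,j)$ entry has order $\le p+w_i-w_j$. The coefficients of $\partial_x^{\,p+w_i-w_j}$ form its leading matrix. Leading matrices multiply under composition.

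**Definition 1.1.** The flows (1.3) form an *elliptic set* on $\Lambda$ if:

1. the vectors $\omega_a(U)$ span $\mathbb R^m$ for every $U$;
2. near every point of $\mathcal U$ there are smooth functions $c^a(U)$ with $c^a\omega_a=0$ such that $c^aF_a'[\Phi]$ has weighted order $p\ge1$ and an invertible leading matrix $C(\theta,U)$, whose eigenvalues, for fixed $U$ and all $\theta$, lie on finitely many rays from the origin.

Given condition 1, condition 2 is met whenever the hierarchy contains phase-shifting flows of arbitrarily high order with constant invertible leading matrices. One adds such a flow of higher order than all the others and subtracts a combination of the others with the same frequencies.

On $\mathcal E=C^\infty(\mathbb T^m,\mathbb R^n)$ we introduce
$$L_a=\omega_a\cdot\partial_\theta-F_a'[\Phi].$$
For $(\sigma,v)\in\mathbb R^m\times\mathbb R^{N-m}$ we put
$$V_0(\sigma,v)=\sigma\cdot\Phi_\theta+v\cdot\Phi_u,\qquad E=\operatorname{Im}V_0 .$$
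Thus $E$ is the tangent space to $\Lambda$ at fixed wave numbers.

**Definition 1.2.** A point $U$ is *nondegenerate* if $V_0$ is injective and every $f\in\mathcal E$ with $L_af\in E$ for all $a$ belongs to $E$. The set of nondegenerate points is denoted by $\mathcal U_0$.

This definition allows each separate $L_a$ to have an infinite-dimensional kernel. We shall compare it with the following part of Definition 1.1 of [4], in which $F_1$ is the original system.

**Definition 1.3.** The family $\Lambda$ is *complete* if one can take $u=(\omega_1,\eta)$, the functions $\Phi_{\theta^\alpha}$, $\Phi_{\eta^l}$ are linearly independent, and every solution of $L_1f=0$ depending smoothly on $U$ lies in their span.

We also say that the *integrals separate* $\Lambda$ if the $\Phi_{\theta^\alpha}$ are linearly independent and near each point the averages of some $N$ first integrals are coordinates.

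**Lemma 1.1.** *The operators $L_a$ commute, and*
$$L_aV_0=V_0\Gamma_a,\qquad\Gamma_a(\sigma,v)=(-v\cdot\partial_u\omega_a,\,0),\qquad\Gamma_a\Gamma_b=0.\tag{1.5}$$
*The variational derivative $\zeta=(\delta I/\delta\varphi)[\Phi]$ of a first integral satisfies $L_a^*\zeta=0$. If the integrals separate $\Lambda$, then $V_0$ is injective, and $L_af\in E$ implies $L_af\in\operatorname{span}\Phi_\theta$.*

*Proof.* The linearization of (1.3) is
$$F_b''(F_a,\cdot)-F_a''(F_b,\cdot)=[F_a',F_b'].\tag{1.6}$$
By (1.4) we have $[\omega_a\cdot\partial_\theta,F_b']=F_b''(F_a,\cdot)$ on $\Lambda$, so $[L_a,L_b]=0$. Differentiating (1.4) in $\theta$ and $u$ gives (1.5). The relation $L_a^*\zeta=0$ is the variational derivative of $\int(\delta I/\delta\varphi)\cdot F_a\,dx=0$, evaluated on $\Lambda$.

Finally, $\langle\zeta^\nu\cdot V_0(\sigma,v)\rangle=v\cdot\partial_uU^\nu$. If the $U^\nu$ are coordinates, a vector of $E$ orthogonal to all $\zeta^\nu$ therefore has $v=0$. This gives the last two assertions. ∎

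Section 2 constructs the asymptotic series, Section 3 the bracket, and Section 4 treats finite-gap solutions. Throughout Sections 2 and 3 the flows form an elliptic set.

## 2. Commuting flows and the higher corrections in the Whitham method

The use of several commuting systems to improve small divisors is familiar in finite-dimensional dynamics [12]. In our situation it takes the following form: a suitable polynomial in the $L_a$ has compact resolvent.

Fix $U_0\in\mathcal U$ and put $L_c=c^aL_a=-c^aF_a'[\Phi]$. By Dirichlet's approximation theorem there are arbitrarily large $q\in4\mathbb Z$ for which all eigenvalues of $C(\theta,U_0)^q$ have positive real parts. This remains true near $U_0$. Take $q$ so large that $\ell=pq/2$ exceeds all $|w_i-w_j|$ and the weighted orders of all $F_a'$. For constants $\tau_a>0$ put
$$M=L_c^{\,q}-\sum_a\tau_aL_a^2.\tag{2.1}$$
By (1.5), $ME=0$.

**Lemma 2.1.** *Let $K(U)$ be a finite-rank integral operator with kernel smooth in all variables. The following holds near $U_0$.*

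1. *The operator $M$ has at most countably many eigenvalues.*
2. *The operator $M+K$ on $\mathcal E$ has finite-dimensional kernel and cokernel of equal dimensions.*
3. *If $M+K$ is injective at $U_0$, then $M+K$ and its adjoint are invertible near $U_0$, and their inverses take smooth functions of $(\theta,U)$ to smooth functions of $(\theta,U)$.*

*Proof.* We use an anisotropic version of ellipticity with a parameter [13], and work with complex-valued functions. For $\mathbf n\in\mathbb Z^m$ put
$$\rho(\mathbf n)=\big(1+(k\cdot\mathbf n)^{2\ell}+|\mathbf n|^2\big)^{1/(2\ell)},\qquad\|f\|_s^2=\sum_{i,\mathbf n}\rho(\mathbf n)^{2(s-w_i)}|\hat f^i(\mathbf n)|^2 .$$
Let $H_s$ be the corresponding spaces. They depend on $U$, but all constants below are uniform near $U_0$. Since $\rho$ lies between two positive powers of $1+|\mathbf n|$, up to constant factors, these norms define the topology of $\mathcal E$. The inclusions $H_{s'}\subset H_s$, $s'>s$, are compact.

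Say that a matrix symbol $\beta(\theta,\mathbf n)$ is dominated by a function $g(\mathbf n)$ if each $\theta$-derivative of $\beta^i_j$ is $O(g\rho^{w_i-w_j})$. If $\beta$ is dominated by $\rho^d$, then
$$\operatorname{Op}(\beta)f=\sum_{\mathbf n}e^{i\mathbf n\cdot\theta}\beta(\theta,\mathbf n)\hat f(\mathbf n)$$
is bounded from $H_{s+d}$ to $H_s$. To see this, expand $\beta$ in a Fourier series in $\theta$ and use $\rho(\mathbf n+\mathbf j)\le{\rm const}\,(1+|\mathbf j|)\rho(\mathbf n)$.

We have $|k\cdot\mathbf n|\le\rho$ and $|\mathbf n|\le\rho^\ell$. Hence $e^{-i\mathbf n\cdot\theta}Me^{i\mathbf n\cdot\theta}$ is the sum of the matrix
$$\mathsf m^i_j=(C^q)^i_j\,\big(\sqrt{-1}\,k\cdot\mathbf n\big)^{2\ell+w_i-w_j}+\delta^i_j\sum_a\tau_a(\omega_a\cdot\mathbf n)^2$$
and a differential operator whose coefficients are dominated by $\rho^{2\ell-1}$.

The first term of $\mathsf m$ is similar to $C^q(k\cdot\mathbf n)^{2\ell}$. The second is a scalar bounded below by ${\rm const}\,|\mathbf n|^2$, because the $\omega_a$ span $\mathbb R^m$. For $h\ge1$ the eigenvalues of $\mathsf m+h$ thus have real parts at least ${\rm const}\,(\rho^{2\ell}+h)$. By Cramer's rule, $\beta=(\mathsf m+h)^{-1}$ is dominated by $(\rho^{2\ell}+h)^{-1}$.

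It follows that $(M+h)\operatorname{Op}(\beta)=1+\operatorname{Op}(e)$, where $e$ is dominated by
$$\rho^{2\ell-1}(\rho^{2\ell}+h)^{-1}\le h^{-1/(2\ell)}.$$
For large $h$, depending on $s$, the operator $M+h:H_{s+2\ell}\to H_s$ therefore has a right inverse. The same argument for $M^*$, with weights $-w_i$, gives a left inverse.

So $M$ has compact resolvent, and $M+K:H_{s+2\ell}\to H_s$ is Fredholm of index zero. Taking $h$ large for both $s$ and $s-2\ell$, we see that $f\in H_s$ and $(M+K)f\in H_s$ imply $f\in H_{s+2\ell}$, with
$$\|f\|_{s+2\ell}\le C_s\big(\|(M+K)f\|_s+\|f\|_s\big).\tag{2.2}$$
The same holds for the adjoint. Assertions 1 and 2 follow.

Under the assumption of 3 we have $\|f\|_0\le{\rm const}\,\|(M+K)f\|_0$ uniformly near $U_0$. Otherwise there are $U_j\to U_0$ and $f_j$ with $\|f_j\|_0=1$ and $\|(M+K)f_j\|_0\to0$ at $U_j$. By (2.2) the Fourier tails of the $f_j$ are uniformly small in the norm $\|\cdot\|_0$. A subsequence then converges as distributions to a nonzero solution of $(M+K)f=0$ at $U_0$. This solution is smooth, a contradiction.

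Thus $\tilde M=M+K$ is invertible near $U_0$, and by (2.2) the inverses are equicontinuous on $\mathcal E$. The identity
$$\tilde M(U')^{-1}-\tilde M(U)^{-1}=-\tilde M(U')^{-1}\big(\tilde M(U')-\tilde M(U)\big)\tilde M(U)^{-1}$$
now gives continuity and differentiability in $U$, and smoothness by induction. The adjoint is injective because $\tilde M$ is surjective, so the same proof applies to it. ∎

**Lemma 2.2.** *The set $\mathcal U_0$ is open. Near each of its points there are a map $W_0:\mathbb R^N\to\mathcal E$ with $W_0^*V_0=1$ and operators $R^a$ such that the projection $\Pi=V_0W_0^*$ and the $R^a$ commute with all $L_b$, and*
$$\sum_aR^aL_a=1-\Pi,\qquad R^a\Pi=\Pi R^a=0.\tag{2.3}$$
*These operators and their adjoints preserve smooth dependence on $(\theta,U)$. Moreover, $\ker\Pi=\sum_{a,b}\operatorname{Im}L_aL_b$, so $\Pi$ and $W_0$ are defined on all of $\mathcal U_0$.*

*Proof.* Let $U_0\in\mathcal U_0$. A joint eigenvector of the $L_a$ is an eigenvector of (2.1) with $\tau_a=1$. By Lemma 2.1 there are at most countably many joint eigenvalues $(\lambda_a)$ at $U_0$.

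For each nonzero joint eigenvalue, the equation $(c^a\lambda_a)^q=\sum\tau_a\lambda_a^2$ defines a proper affine subspace of the $\tau$-space, possibly empty. Choose positive $\tau_a$ outside all these subspaces. The $L_a$ are then nilpotent on the finite-dimensional space $\ker M^2$. Repeated use of Definition 1.2 gives $\ker M^2=E$ at $U_0$.

Put $\tilde M=M+V_0V_0^*$. If $\tilde Mf=0$ at $U_0$, then $M^2f=0$. Hence $f\in E$ and $V_0^*f=0$, so $f=0$. By Lemma 2.1, $\tilde M$ is invertible near $U_0$.

Set $W_0^*=V_0^*\tilde M^{-1}$. From $\tilde MV_0=V_0(V_0^*V_0)$ we obtain
$$\tilde M^{-1}E=E,\qquad W_0^*V_0=1,\qquad M\tilde M^{-1}=1-\Pi .$$
Therefore $\ker M=E$ and $\operatorname{Im}M=\ker\Pi$. Both spaces are invariant under the $L_b$.

The operator $G=(1-\Pi)\tilde M^{-1}$ vanishes on $E$ and inverts $M$ on $\ker\Pi$, so it commutes with the $L_b$. The operators $R^a=G(c^aL_c^{q-1}-\tau_aL_a)$ satisfy (2.3), and their smoothness follows from Lemma 2.1.

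By (2.3), nearby points are nondegenerate. The formula for $\ker\Pi$ follows from $\Pi L_aL_b=0$ and $\ker\Pi=\operatorname{Im}M$. ∎

**Lemma 2.3.** *If $\Lambda$ is complete and the integrals separate it, then $\mathcal U_0$ is dense in $\mathcal U$.*

*Proof.* Near an arbitrary point, Lemma 2.1 lets us choose a fixed finite-rank $K$ with $M+K$ invertible. Then $\ker M$ lies in the smooth finite-rank bundle $(M+K)^{-1}\operatorname{Im}K$. Inside this bundle, $\ker M\cap\ker L_1$ is the null space of the smooth quadratic form $\langle|Mf|^2+|L_1f|^2\rangle$.

On the open dense set where the rank of this form is locally constant, the null space is a smooth bundle. Multiplying its local sections by cutoff functions and using completeness, we get $\ker M\cap\ker L_1\subset E$ on this set.

Take a point of this set and suppose that $L_af\in E$ for all $a$. By Lemma 1.1, $L_af=\sigma_a\cdot\Phi_\theta$, so $Mf=0$. By (1.5), the function $f+\sigma_1\cdot\partial\Phi/\partial\omega_1$ lies in $\ker M\cap\ker L_1$. Hence $f\in E$. ∎

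We now describe the asymptotic series, using the grading of [4, 7]. A *graded series* is a sum $\sum_{j\ge0}\epsilon^jf_j$. Each $f_j$ is a polynomial in $U_X,U_{XX},\dots$ containing $j$ derivatives in total, with coefficients smooth in $(\theta,U)$. We also allow polynomial dependence on test functions of $X$, whose derivatives are counted in the same way. A series is *slow* if it does not depend on $\theta$.

We look for solutions of the form
$$\varphi=\Psi\big(\theta+S/\epsilon,\,U,U_X,\dots;\epsilon\big),\qquad S_X=k,\tag{2.4}$$
where $\Psi=\Phi+O(\epsilon)$ is a graded series. Accordingly, $f[\Psi]$ is the Taylor expansion of a local function $f$ after $\partial_x$ is replaced by
$$D=k\cdot\partial_\theta+\epsilon\partial_X .$$

A slow vector $y=(\sigma,v)$ represents a variation of the fields $(S/\epsilon,u)$. It acts on graded series by the derivation $\nabla_y=\sigma\cdot\partial_\theta+\hat y$. Here $\hat y$ commutes with $\partial_X$ and $\partial_\theta$, annihilates $\theta$ and the test functions, and satisfies $\hat yk=\epsilon\sigma_X$, $\hat yu=v$. Directly from this definition,
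$$[\nabla_y,D]=0,\qquad[\nabla_y,\nabla_z]=\nabla_{[y,z]},\qquad\text{where }[y,z]=\nabla_yz-\nabla_zy.\tag{2.5}$$
In particular $\nabla_yf[\Psi]=f'[\Psi]\nabla_y\Psi$. We define the operator $V$ by $Vy=\nabla_y\Psi$, so that $V=V_0+O(\epsilon)$.

**Theorem 2.1.** *On $\mathcal U_0$ there exist unique graded series $\Psi=\Phi+O(\epsilon)$ and slow vectors $Y_a=(\omega_a,0)+O(\epsilon)$ such that $\Pi(\Psi-\Phi)=0$ and*
$$\nabla_a\Psi=F_a[\Psi],\qquad\nabla_a:=\nabla_{Y_a}.\tag{2.6}$$
*They satisfy $[Y_a,Y_b]=0$. Thus (2.4) solves (1.3) to all orders when $(S,u)$ obeys the commuting deformed Whitham systems*
$$\partial_{T_a}(S,\epsilon u)=Y_a,\qquad T_a=\epsilon t_a.\tag{2.7}$$

*Proof.* For any $\Psi$ and $Y_a$ with the stated leading terms, put $e_a=\nabla_a\Psi-F_a[\Psi]$. From (1.3) and (2.5),
$$(\nabla_a-F_a'[\Psi])e_b-(\nabla_b-F_b'[\Psi])e_a=V[Y_a,Y_b].\tag{2.8}$$

By (1.4), $e_a=O(\epsilon)$. Suppose that $e_a=\epsilon^jf_a+O(\epsilon^{j+1})$ with $j\ge1$. Since $V_0$ is injective, (2.8) gives $[Y_a,Y_b]=O(\epsilon^j)$ and
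$$L_af_b-L_bf_a\in E .$$
Here and below, operators on $\mathcal E$ act on the coefficients of polynomials in the $X$-derivatives.

Put $\psi=-R^bf_b$. By (2.3), $\Pi\psi=0$ and
$$L_a\psi=-R^bL_bf_a=-(1-\Pi)f_a .$$
Add $\epsilon^j\psi$ to $\Psi$ and $-\epsilon^jW_0^*f_a$ to $Y_a$. This changes $e_a$ by $\epsilon^j(L_a\psi-\Pi f_a)=-\epsilon^jf_a$, modulo higher orders. By induction we obtain (2.6) locally, and then (2.8) gives $[Y_a,Y_b]=0$.

The lowest-order difference $(\psi,y_a)$ of two solutions satisfies $L_a\psi+V_0y_a=0$ and $\Pi\psi=0$. Applying $\Pi$ gives $y_a=0$, and then (2.3) gives $\psi=0$. This proves uniqueness, and so the local solutions agree on overlaps. ∎

A conservation law $P_{t_a}=Q_x$ yields the identity $\langle P[\Psi]\rangle_{T_a}=\langle Q[\Psi]\rangle_X$ on solutions of (2.7). When the integrals separate $\Lambda$, the leading order of (2.7) is therefore the usual Whitham system of averaged conservation laws.

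## 3. The Dubrovin–Novikov bracket and its deformation in the multiphase case

Dirac restriction requires inverting $B$ in the directions transversal to the family. We shall instead determine these directions from the flows alone. The manifold of fields (2.4) then becomes a formal Poisson–Dirac submanifold for every invariant bracket. For this notion in finite dimensions see [14], and for its use with slow manifolds see [15].

Put $(f,g)=\int\langle f\cdot g\rangle\,dX$, understood modulo total derivatives. The operator $D$ is skew-adjoint for this pairing, and $\nabla_y$ satisfies the Leibniz rule.

A *graded operator* is a sum $Z=\sum_lz_l(\epsilon\partial_X)^l$ acting on slow vectors, where the $z_l$ are matrix graded series. Its adjoint is $Z^*f=\sum_l(-\epsilon\partial_X)^l\langle z_l^{\mathsf T}f\rangle$. Examples are $V$ and the linearizations $Y_a':y\mapsto\nabla_yY_a$. From now on $F_a'$ and $B$ are evaluated at $\Psi$.

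We use one symbol $\mathcal D_a$ for the Lie derivatives of variations $f$ of the field, of covectors $\alpha$, of slow vectors $y$ and of slow covectors $\xi$:
$$\mathcal D_af=(\nabla_a-F_a')f,\qquad\mathcal D_a\alpha=(\nabla_a+F_a'^*)\alpha,$$
$$\mathcal D_ay=(\nabla_a-Y_a')y,\qquad\mathcal D_a\xi=(\nabla_a+Y_a'^*)\xi .$$
In each of the four cases the $\mathcal D_a$ commute. For vectors this follows from (1.6), (2.6) and $[Y_a,Y_b]=0$. For covectors one takes the adjoints of these operator identities.

Call an operator *invariant* if it intertwines the $\mathcal D_a$. Since $\nabla_a(\alpha,f)=(\mathcal D_a\alpha,f)+(\alpha,\mathcal D_af)$, and likewise for slow vectors, the adjoint of an invariant graded operator is invariant. The operator $V$ is invariant, because
$$\mathcal D_aVy=\nabla_a\nabla_y\Psi-\nabla_y\nabla_a\Psi=V[Y_a,y]=V\mathcal D_ay .$$

**Lemma 3.1.** *On $\mathcal U_0$ there is a unique invariant graded operator $W=W_0+O(\epsilon)$ from slow covectors to covectors such that $V^*W=1$.*

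*Proof.* For graded operators $Z$ of this type put $\delta_aZ=\mathcal D_aZ-Z\mathcal D_a$. This is again a graded operator, and the $\delta_a$ commute. Since $Y_a'=-\Gamma_a+O(\epsilon)$, they act on the lowest-order term by
$$\delta_a^0Z=-L_a^*Z+Z\circ\Gamma_a^* .$$

On operators with $V_0^*Z=0$ consider $\Delta=-R^{a*}\delta_a^0$. It commutes with all $\delta_b^0$, and by (2.3)
$$\Delta Z=Z-R^{a*}Z\circ\Gamma_a^* .$$
As $\Gamma_a\Gamma_b=0$, we have $(1-\Delta)^2=0$. Hence $\Delta$ is invertible.

Start with $W=W_0(V^*W_0)^{-1}$. Then $V^*W=1$. Also $\delta_aW=O(\epsilon)$, since $W_0^*L_a=W_0^*L_a\Pi=\Gamma_aW_0^*$.

Suppose that $V^*W=1$ and $\delta_aW=\epsilon^je_a+O(\epsilon^{j+1})$. The invariance of $V^*$ gives $V_0^*e_a=0$. The commutativity of the $\delta_a$ gives $\delta_a^0e_b=\delta_b^0e_a$. Therefore $Z=\Delta^{-1}R^{b*}e_b$ satisfies
$$V_0^*Z=0,\qquad\delta_a^0Z=\Delta^{-1}R^{b*}\delta_b^0e_a=-e_a .$$
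Replacing $W$ by $W+\epsilon^j(1-WV^*)Z$ preserves $V^*W=1$ and removes the error of order $j$. This proves local existence.

The lowest-order difference $Z$ of two solutions has $V_0^*Z=0$ and $\Delta Z=0$, so it vanishes. Thus the solution is unique and is defined on all of $\mathcal U_0$. ∎

Let $B$ be a local Hamiltonian operator preserved by the flows:
$$B'(F_a)=F_a'B+BF_a'^*,\tag{3.1}$$
where $B'(f)$ is the derivative of $B$ in the direction $f$. This holds for translations and for every flow that is Hamiltonian with respect to $B$. By (2.6), condition (3.1) says that $B[\Psi]$ is invariant. We define
$$\mathcal B=W^*\,B[\Psi]\,W.\tag{3.2}$$
This is a skew-adjoint graded operator with slow coefficients.

**Lemma 3.2.** *We have $BW=V\mathcal B$.*

*Proof.* The graded operator $Z=BW-V\mathcal B$ is invariant, and $W^*Z=0$. Its lowest-order term $Z_0$ therefore satisfies $\Pi Z_0=0$ and $L_aZ_0=-Z_0\circ\Gamma_a^*$. It follows that $L_bL_aZ_0=0$ for all $a,b$. Applying (2.3) twice gives $Z_0=0$. ∎

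For a local functional $G$ of the slow fields, let $dG$ be its variational derivative with respect to $(S/\epsilon,u)$, so that $\nabla_yG=(dG,y)$. Put
$$\{G_1,G_2\}_\Lambda=\epsilon^{-1}(dG_1,\mathcal B\,dG_2).\tag{3.3}$$
For a functional $H=\int P_H\,dx$ of the original fields, put $\bar H=\int\langle P_H[\Psi]\rangle\,dX$.

**Theorem 3.1.** *Let the flows (1.3) form an elliptic set on $\Lambda$, and let $B$ be any local Hamiltonian operator preserved by them. On $\mathcal U_0$ the following holds in all orders of $\epsilon$.*

1. *The bracket (3.3) satisfies the Jacobi identity.*
2. *Compatible operators $B$ give compatible brackets.*
3. *If $F_a=B\,\delta H/\delta\varphi$, then the corresponding system (2.7) is Hamiltonian with Hamiltonian $\bar H$. If $H$ is an annihilator of $B$, then $\bar H$ is an annihilator of (3.3).*

*Proof.* By the standard criterion [16, Section 7.1], the Jacobi identity for a skew-adjoint $B$ is equivalent to
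$$\sum_{\rm cyc}\big(\alpha_1,B'(B\alpha_3)\alpha_2\big)=0\tag{3.4}$$
for arbitrary $\alpha_i$. The integrand is then a total derivative identically in the jets of $\varphi$ and $\alpha_i$. So (3.4) remains valid after the substitution $\varphi\to\Psi$, $\partial_x\to D$.

Let $\xi_1,\xi_2,\xi_3$ be slow covectors whose components are test functions. Put $\alpha_i=W\xi_i$ and $y_i=\mathcal B\xi_i$. By the same criterion, we must show that the cyclic sum of $\nabla_{y_3}(\xi_1,\mathcal B\xi_2)$ vanishes.

Lemma 3.2 gives $\nabla_{y_i}\Psi=Vy_i=B\alpha_i$. Since $(\xi_1,\mathcal B\xi_2)=(\alpha_1,B\alpha_2)$, we get
$$\nabla_{y_3}(\xi_1,\mathcal B\xi_2)=\big(\alpha_1,B'(B\alpha_3)\alpha_2\big)+(\nabla_{y_3}\alpha_1,Vy_2)-(\nabla_{y_3}\alpha_2,Vy_1).\tag{3.5}$$
The cyclic sum of the first term vanishes by (3.4).

Next, apply $\nabla_z$ to the identity $(\alpha_i,Vy)=(\xi_i,y)$ and antisymmetrize in $y,z$. By (2.5),
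$$(\nabla_z\alpha_i,Vy)-(\nabla_y\alpha_i,Vz)=(\xi_i,[z,y])-(\alpha_i,V[z,y])=0 .$$
The remaining six terms in the cyclic sum of (3.5) therefore cancel in pairs. This proves 1.

The series $\Psi$ and $W$ do not depend on $B$. So (3.2) is linear in $B$, and 2 follows from 1.

For 3, put $\gamma=(\delta H/\delta\varphi)[\Psi]$, so that $d\bar H=V^*\gamma$. The adjoint of Lemma 3.2 is $W^*B=\mathcal BV^*$, whence $\mathcal B\,d\bar H=W^*B\gamma$. This vanishes if $H$ is an annihilator. If $B\gamma=F_a[\Psi]=VY_a$, it equals $Y_a$. ∎

We now identify the leading term. As in [3, 4], the reason is that the correction to the bracket of the averaged densities is quadratic in a quantity of order $\epsilon$.

**Theorem 3.2.** *Under the conditions of Theorem 3.1, let $I^1,\dots,I^N$ be first integrals in involution whose averages $U^\nu$ are coordinates. In the variables $J^\nu=\langle P^\nu[\Psi]\rangle=U^\nu+O(\epsilon)$ we have*
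$$\{J^\nu(X),J^\mu(Y)\}_\Lambda=\{J^\nu(X),J^\mu(Y)\}_{\rm DN}+\sum_{j\ge1}\epsilon^j\sum_{l=0}^{j+1}a^{\nu\mu}_{j,l}\,\delta^{(l)}(X-Y),\tag{3.6}$$
*where the first term is (1.2) with $U^\nu$ replaced by $J^\nu$. The $a^{\nu\mu}_{j,l}$ are differential polynomials in $J$ of degree $j+1-l$, with coefficients smooth on $\mathcal U_0$.*

*Proof.* For test functions $\chi_\nu$ put $J_\chi=\int\chi_\nu J^\nu dX$ and $\gamma_\chi=(P^{\nu\prime}[\Psi])^*\chi_\nu$. Then $dJ_\chi=V^*\gamma_\chi$ and $\gamma_\chi=\chi_\nu\zeta^\nu+O(\epsilon)$. Write
$$\gamma_\chi=W\,dJ_\chi+\gamma_\chi^\perp,\qquad V^*\gamma_\chi^\perp=0 .$$
By Lemma 1.1 and (2.3), $\Pi^*\zeta^\nu=\zeta^\nu$. Hence $\gamma_\chi^\perp=O(\epsilon)$.

By Lemma 3.2, $(\gamma_\chi^\perp,BW\xi)=(V^*\gamma_\chi^\perp,\mathcal B\xi)=0$ for every $\xi$. Consequently
$$(\gamma_\chi,B\gamma_{\tilde\chi})=\epsilon\{J_\chi,J_{\tilde\chi}\}_\Lambda+(\gamma^\perp_\chi,B\gamma^\perp_{\tilde\chi})=\epsilon\{J_\chi,J_{\tilde\chi}\}_\Lambda+O(\epsilon^2).$$
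On the other hand, (1.1) means that $P^{\nu\prime}B(P^{\mu\prime})^*=\sum_lA_l^{\nu\mu}\partial_x^l$. Therefore
$$(\gamma_\chi,B\gamma_{\tilde\chi})=\epsilon\int\chi_\nu\Big(\langle A_1^{\nu\mu}[\Phi]\rangle\,\tilde\chi_{\mu X}+\langle Q^{\nu\mu}[\Phi]\rangle_X\,\tilde\chi_\mu\Big)dX+O(\epsilon^2).$$
Comparing the two expressions gives the leading term of (3.6). The form of the other terms follows from the grading, since the substitution $U\mapsto J$ is invertible in graded series. ∎

In the leading order we obtain the following justification of the Dubrovin–Novikov procedure on the whole family.

**Theorem 3.3.** *Let $\Lambda$ be a complete family on which the flows (1.3) form an elliptic set, and let $B$ be a local Hamiltonian operator preserved by them. For any first integrals $I^1,\dots,I^N$ in involution whose averages are coordinates, the bracket (1.2) satisfies the Jacobi identity everywhere on $\mathcal U$.*

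*Proof.* On $\mathcal U_0$ this is the lowest order of the Jacobi identity for (3.6). By Lemma 2.3, $\mathcal U_0$ is dense. The Jacobi identity for (1.2) consists of polynomial relations among its coefficients and their derivatives, so it extends to $\mathcal U$ by continuity. ∎

**Remark 3.1.** Adding further commuting flows that satisfy (1.4) preserves ellipticity and nondegeneracy. It does not change $\Pi$, because the new $\ker\Pi$ contains the old one and both are complements of $E$. By uniqueness, $\Psi$, $W$ and $\mathcal B$ do not change either. One bracket thus serves the whole hierarchy, and different sets of flows may be used near different points.

**Remark 3.2.** Every formal Poisson deformation of the form (3.6) with $\det\langle A_1^{\nu\mu}\rangle\ne0$ is locally reduced to its leading term by a graded substitution $J\mapsto J+O(\epsilon)$ [17]. In that case the full system (2.7) is, in suitable variables, Hamiltonian for the undeformed Dubrovin–Novikov bracket.

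## 4. Finite-gap solutions of the NLS and Gelfand–Dickey hierarchies

Nondegeneracy can be checked at an individual point by counting solutions of an ordinary differential system. By a Bloch function we mean a complex function on $\mathbb R^m$ that is multiplied by a constant under each shift in $2\pi\mathbb Z^m$.

**Lemma 4.1.** *Let $F_0,\dots,F_m$ be an elliptic set with $\omega_0,\dots,\omega_{m-1}$ linearly independent, and let the integrals separate $\Lambda$. Suppose that at $U_0$ the system $L_af=0$ has $np-N$ linearly independent nonperiodic Bloch solutions. Then $U_0$ is nondegenerate.*

*Proof.* We first show that the system $L_af=0$ has at most $np$ independent solutions on $\mathbb R^m$. Let $w_*=\max w_i$. Apply $D_0$ to the $i$-th equation of $L_cf=0$ exactly $w_*-w_i$ times. The resulting system can be solved for the derivatives $D_0^{p+w_*-w_j}f^j$.

The vector $\mathbf f=(D_0^lf^j)_{l<p+w_*-w_j}$ then obeys a linear ordinary differential system along each $\omega_a$. So $f$ is determined by $\mathbf f(0)$. The intermediate derivatives of the equations impose $\sum_i(w_*-w_i)$ linear relations on $\mathbf f(0)$. They are independent, because their terms of highest weight $l+w_j$ are given by the rows of $C$. This leaves $np$ dimensions.

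Consequently the complex space
$$\mathcal W=\{f\text{ on }\mathbb R^m:\ L_af\in\operatorname{span}\Phi_\theta,\ a=1,\dots,m\}$$
has dimension at most $m^2+np$.

Take $\sigma\in\mathbb R^m$, a vector $z$ tangent to $\mathcal U$, and an $m\times m$ matrix $\Xi$ with $\Xi k=dk(z)$. Let $f$ be the derivative at $s=0$ of $\Phi(\theta+s\sigma+s\Xi\theta,\,U+sz)$. By (1.4),
$$f=(\sigma+\Xi\theta)\cdot\Phi_\theta+z\cdot\Phi_U,\qquad L_af=\big(\Xi\omega_a-d\omega_a(z)\big)\cdot\Phi_\theta.\tag{4.1}$$
Such an $f$ is periodic only if $\Xi=0$, and then $dk(z)=0$ and $f\in E$. Since $V_0$ is injective, the functions (4.1) span a subspace of $\mathcal W$ of dimension $m^2+N$.

The lattice shifts act unipotently on this subspace. The given Bloch solutions therefore span a complement to it in $\mathcal W$, and every periodic element of $\mathcal W$ has the form (4.1). Together with Lemma 1.1 this proves nondegeneracy. ∎

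Consider first the defocusing NLS hierarchy, which contains $i\psi_t+\psi_{xx}-2|\psi|^2\psi=0$. Here $n=2$ and $w_1=w_2=0$. There is a flow of each order $j\ge0$, and its leading matrix is multiplication by a power of $i$.

We use the standard description of its $m$-gap solutions [18]. For gaps $(\lambda_{2\alpha-1},\lambda_{2\alpha})$, with $\lambda_1<\dots<\lambda_{2m}$, the solutions fill an embedded $m$-torus. Thus $N=2m$. Put $\mathcal R=\prod_i(\lambda-\lambda_i)$.

Let $\Omega_j=\lambda^j+O(\lambda^{-1})$ be the abelian integral that is holomorphic off the gaps and whose two boundary values have constant sum on each gap. Up to a factor depending only on $j$, these $m$ constants are the frequencies of the flow of order $j$. The expansion of $\Omega_1$ at infinity generates the averages of the conserved densities. Finally, $\sqrt{\mathcal R}\,d\Omega_1/d\lambda$ is a polynomial of degree $m$ with one zero inside each gap.

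**Proposition 4.1.** *For every $m\ge2$, all points of the $m$-gap family of the defocusing NLS hierarchy are nondegenerate. Theorems 2.1, 3.1 and 3.2 apply near each of them.*

*Proof.* The variation $\delta\Omega_1$ at fixed $\lambda$ has singular part $-\delta\lambda_i\,d\Omega_1/d\lambda$ at $\lambda_i$. So it determines all the $\delta\lambda_i$, and the integrals separate the family.

If $\delta k=0$, then $\sqrt{\mathcal R}\,\delta\Omega_1$ is a polynomial of degree less than $m$. Hence $\dim\ker dk\le m$, and the wave numbers are independent parameters.

A combination of $\Omega_0,\dots,\Omega_{m-1}$ with zero frequencies is a polynomial multiple of $\sqrt{\mathcal R}$. It grows more slowly than $\lambda^m$, so it vanishes. The flows of orders $0,\dots,m-1$ therefore have independent frequencies. With the flow of order $m$ they form an elliptic set with $p=m$. Since $np-N=0$, Lemma 4.1 applies. ∎

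Consider next the Gelfand–Dickey hierarchy [19],
$$\mathcal L_{t_j}=\big[(\mathcal L^{j/(n+1)})_+,\mathcal L\big],\qquad\mathcal L=\partial_x^{n+1}+\varphi^1\partial_x^{n-1}+\dots+\varphi^n,\qquad t_1=x.$$
It preserves the two compatible local Adler–Gelfand–Dickey brackets, and its integrals are in involution for both.

Its real finite-gap solutions are described as follows [20]. Let $\Sigma$ be a real curve of genus $m$ with $m+1$ real ovals. Let $\lambda$ be a real function on $\Sigma$ whose only pole is a point $\infty$, near which $\lambda=z^{n+1}$ for a real local parameter $1/z$. Assume that $\lambda$ has $N=2m+n$ simple critical points $P_i$ with distinct critical values $\lambda_i$. These values are local parameters of the family. The divisors with one point on each oval not containing $\infty$ give an embedded $m$-torus of smooth real solutions.

The frequencies of the flows are, up to constant factors, the $b$-periods of the normalized differentials $d\Omega_j$, where $\Omega_j=z^j+O(z^{-1})$. They span $\mathbb R^m$, and $k\neq0$. The expansion of $\Omega_1$ generates the averages of the conserved densities.

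We write $\psi(t,P)$ and $\psi^*(t,P)$ for the Baker–Akhiezer function and its dual. They behave as $e^{\pm\sum t_jz^j}(1+O(z^{-1}))$ at infinity. We also use the squared eigenfunction symmetries [19, 21]: if $\lambda(P)=\lambda(P')$, then
$$f_{P,P'}=\big[\mathcal L,\ \psi(P)\,\partial_x^{-1}\psi^*(P')\big]=(n+1)\big(\psi(P)\psi^*(P')\big)_x\,\partial_x^{n-1}+\cdots\tag{4.2}$$
is a differential operator that solves all the linearized equations of the hierarchy.

**Proposition 4.2.** *For all $n$ and $m$, the condition that $d\Omega_1(P_i)\ne0$ for every $i$ defines an open dense part of such a family. All its points are nondegenerate. Near each of them, the all-order Whitham hierarchy preserves two compatible Poisson brackets whose leading terms are the Dubrovin–Novikov averages of the Adler–Gelfand–Dickey brackets.*

*Proof.* Let $\mathcal C$ be the curve of pairs $(P,P')$ with $P\neq P'$ and $\lambda(P)=\lambda(P')\notin\{\lambda_i,\infty\}$. Each of its components has a branch at infinity on which $z(P')=\varpi z(P)$, where $\varpi\ne1$ is a root of unity.

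*Density.* Suppose that $d\Omega_1(P_i)=0$ on an open set of parameters. Then $\partial_{\lambda_i}d\Omega_1$ is a normalized holomorphic differential, so it is zero. Hence the expansion of $\Omega_1$ at $P_i$ contains no odd powers of $(\lambda-\lambda_i)^{1/2}$, since the lowest such power would survive differentiation in $\lambda_i$. So $d\Omega_1/d\lambda$ takes equal values at $P$ and $P'$ on a component of $\mathcal C$. This contradicts $\Omega_1\sim z$ at infinity, and density follows by analyticity.

*Parameters.* Now let all $d\Omega_1(P_i)\neq0$. The integrals separate the family, by the same argument as in Proposition 4.1. By Rauch's formula, $\partial k^\alpha/\partial\lambda_i$ is a nonzero constant multiple of $\operatorname{Res}_{P_i}(v^\alpha\,d\Omega_1/d\lambda)$, where $v^\alpha$ are the normalized holomorphic differentials. A nonzero holomorphic differential cannot vanish at $N>2m-2$ points. Thus $\operatorname{rank}dk=m$.

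*Ellipticity.* Take $w_i=i$. By homogeneity, the $p$-th flow has weighted order $p$ and a constant leading matrix, which can be computed at $\varphi=0$. On variations $\delta\mathcal L=e^xv(\partial_x)$ with $\deg v<n$, this matrix multiplies $v(z)$ by $(z+1)^p-z^p$ modulo $(z+1)^{n+1}-z^{n+1}$. It is invertible when $\gcd(p,n+1)=1$.

Choose $m$ flows with independent frequencies, including the translation. Take $p>2m$ coprime to $n+1$ and larger than their orders. Let $\mu=\sum_{j=0}^pb_jz^j+O(z^{-1})$, $b_p\ne0$, be a real function on $\Sigma$ with no other poles. As $F_m$ we take the flow $\sum_{j\ge1}b_j\partial_{t_j}$. The resulting set is elliptic near the given point.

At this point $F_m$ is stationary. It acts on $\psi$ as multiplication by $\mu-b_0$, and on $\psi^*$ as multiplication by $b_0-\mu$. Therefore
$$F_m'f_{P,P'}=\big(\mu(P)-\mu(P')\big)f_{P,P'}.\tag{4.3}$$

*Bloch solutions.* Use the times of the $m$ chosen flows as linear coordinates on $\mathbb R^m$. A shift by a period $\tau$ multiplies $\psi(t,P)$ by $\psi(\tau,P)$ and divides $\psi^*(t,P)$ by the same factor. So (4.2) is a Bloch function. Near infinity on $\mathcal C$ its multiplier is
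$$\exp\Big(\sum_j\tau_j(1-\varpi^j)z^j\Big)\big(1+O(z^{-1})\big),$$
which is nonconstant for a period with $\tau_1\ne0$. The leading coefficient of (4.2) at $t=0$ behaves as $(n+1)(1-\varpi)z$. Hence $f_{P,P'}$ is defined, nonzero and nonperiodic outside a countable subset of $\mathcal C$.

Since $p>2m$, the functions with a pole of order at most $p$ at $\infty$ and no other poles separate points and tangent directions. By Bertini's theorem, for almost every real $\mu$ the zeros of $\mu(P)-\mu(P')$ on $\mathcal C$ are simple and avoid this countable set. We may also assume that $d\mu(P_i)\neq0$ and that $\mu$ separates the points over each $\lambda_i$.

Consider the product of $\mu(P)-\mu(P')$ over all ordered pairs of distinct sheets. It is a polynomial in $\lambda$ of degree $np$, with a simple zero at each of the $N$ critical values. So there are exactly $np-N$ zeros on $\mathcal C$. By (4.3), each of them gives a nonperiodic Bloch solution of $L_af=0$.

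These solutions are linearly independent. Indeed, (4.3) holds for the stationary flow of every function $\tilde\mu$ with a pole only at $\infty$, and the eigenvalues $\tilde\mu(P)-\tilde\mu(P')$ distinguish the ordered pairs. Lemma 4.1 now gives nondegeneracy, and Theorems 2.1, 3.1 and 3.2 give the last assertion. ∎

Neither proposition places an arithmetic condition on the wave numbers or the frequencies. The corrections to the solutions and to the brackets are therefore smooth at the resonant points of these families as well.
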